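\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\dx{\,{\rm d}}
\def\re{{\rm e}}
\def\A{\mathbf A}
\def\q{\mathfrak q}
\def\QQ{\mathfrak Q}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\sP{\mathsf P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{Magnetic Neumann Laplacian on a sharp edge:\\ failure of strong diamagnetism in a uniform field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

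\begin{abstract}
We show that the lowest eigenvalue of the Neumann Laplacian with a uniform magnetic field, on a fixed three-dimensional body, need not be monotone for large fields. For a body with a sharp edge along any closed plane curve, we compute the low eigenvalues up to $o(1)$ and find flux oscillations which overcome their linear growth. A circular edge of opening at most $\pi/6$ suffices. Monotonicity also fails on a polyhedron homeomorphic to a ball, and it fails at leading order on generic steep Lipschitz graphs. As a consequence, the lower and upper third critical fields of a contractible superconductor in a uniform field can differ for all large values of the Ginzburg--Landau parameter.
\end{abstract}

\section{Introduction}

\subsection{Definition of the main operator}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. We write points of $\R^3$ as $(x',x_3)$ with $x'=(x_1,x_2)$. The potential $\A=\frac12(-x_2,x_1,0)$ generates the uniform field $(0,0,1)$. For $B>0$, the magnetic Neumann Laplacian is the operator on $L^2(\Omega)$ defined by the form
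$$\QQ_B(\psi)=\|(-i\nabla+B\A)\psi\|^2,\qquad \psi\in H^1(\Omega).$$
Its eigenvalues, counted with multiplicity, are denoted by $\lambda_n(B)$ or $\lambda_n(B,\Omega)$. One says that \emph{strong diamagnetism} holds in $\Omega$ if $\lambda_1$ is nondecreasing on some half-line $[B_0,+\infty)$.

\subsection{Sharp edges and their model operators}
Let $\Gamma$ be a smooth simple closed curve in the plane $x_3=0$, with length $L$, enclosed area $S$ and curvature $k$. It is oriented so that $\int_\Gamma k=2\pi$. Throughout the paper
$$0<\alpha\le\tfrac\pi6,\qquad \eps=\tan\tfrac\alpha2 .$$
We say that $\Omega$ has a \emph{sharp edge of opening $\alpha$ along $\Gamma$} if it coincides near $\Gamma$ with
$$\{\dist(x',\Gamma)<\eps x_3\}$$
and if $\partial\Omega\setminus\Gamma$ is smooth. A cup with a sharpened rim is an example homeomorphic to a ball.

The cross-section of the edge is the sector $\Sigma=\{(x,y)\in\R^2:|x|<\eps y\}$. On $\mathcal B=\{v\in H^1(\Sigma):xv\in L^2(\Sigma)\}$ we consider
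$$\q_\tau(v)=\int_\Sigma|\nabla v|^2+(\tau-x)^2|v|^2\dx x\dx y,$$
with associated operator $\mathfrak h_\tau$. We shall see that $E=\inf\sigma(\mathfrak h_0)$ is a simple isolated eigenvalue. Its positive normalized eigenfunction $u_0$ is even in $x$. Let $R$ be the inverse of $\mathfrak h_0-E$ on the functions which are odd in $x$. We set
$$g_1=2xu_0,\qquad g_2=\partial_xu_0+x^3u_0,$$
and we define three real constants, depending only on $\alpha$, by
\begin{equation}\label{constants}
\mu=1-\langle Rg_1,g_1\rangle,\quad \mu\beta=\langle Rg_1,g_2\rangle-\frac E4,\quad
\gamma=\frac14\|x^2u_0\|^2-\langle Rg_2,g_2\rangle-\mu\beta^2 .
\end{equation}
Finally, with $D_s=-i\partial_s$, let $\nu_n(\Phi)$ be the $n$-th eigenvalue of
$$\mu\,(D_s+\Phi/L)^2+\gamma\,k(s)^2\qquad\text{on }L^2(\R/L\Z).$$
The functions $\nu_n$ are continuous and $2\pi$-periodic.

\subsection{Motivation and main results}
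Strong diamagnetism is the property which makes a strongly type II superconductor pass to its normal state at a single field $H_{C_3}$ (see \cite{FHbook}). For a uniform field, it was proved by Fournais and Helffer for smooth planar domains \cite{FH07}. Bonnaillie-No\"el and Fournais treated planar domains with corners, under spectral assumptions on the corners \cite{BF07}. In dimension three it is known for smooth domains under generic assumptions \cite{FH09} and for the ball \cite{FP11}. Recently, L\'ena and Sundqvist obtained monotonicity at all fields in the disk \cite{LS26}.

The counterexamples in the literature either concern bounded ranges of fields or change the operator. Erd\H os \cite{Erdos} uses variable fields or electric potentials. Fournais and Persson Sundqvist \cite{FS15} obtain finitely many oscillations on a thin annulus, and infinitely many on the disk with a non-uniform field. Helffer and Kachmar \cite{HK} let the domain shrink to a curve, and Kachmar and Sundqvist \cite{KS} use a Robin condition. To our knowledge, the following question has remained open, in particular for the corner domains of \cite{BDP}:
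\begin{center}
\emph{Does strong diamagnetism hold, for a uniform field, on bodies with edges and corners?}
\end{center}
The answer is negative. We begin with an asymptotic formula.

\begin{theorem}\label{main}
Assume that $\Omega$ has a sharp edge of opening $\alpha\in(0,\frac\pi6]$ along $\Gamma$. For every $n\ge1$,
$$\lambda_n(B)=EB+\nu_n(BS+2\pi\beta)+o(1),\qquad B\to+\infty .$$
Moreover $0<E\le 2\eps/\sqrt3$ and $\mu>2E$. As $\alpha\to0$, we have $\mu=1+O(\alpha)$ and $\gamma=O(\alpha)$.
\end{theorem}

\begin{corollary}\label{failure}
Assume in addition that $\Gamma$ is a circle, or that $\alpha$ is smaller than some $\alpha_0(\Gamma)>0$. Then there exist $c>0$ and fields $B_j\to+\infty$ and $B_j'$ such that
\begin{equation}\label{drop}
B_j<B_j',\qquad \lambda_1(B_j')\le\lambda_1(B_j)-c .
\end{equation}
\end{corollary}

On a polygonal edge, one expects the vertices to trap the ground state or to block the current. They can nevertheless be shaped so that they do neither.

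\begin{theorem}\label{polyhedron}
There exists a Lipschitz polyhedron, homeomorphic to a ball, for which \eqref{drop} holds.
\end{theorem}

Among Lipschitz domains the failure can be generic and much stronger. Fix a smooth bounded convex domain $\Omega_0\subset\{x_3>0\}$ whose boundary contains $\{|x'|\le2,\ x_3=0\}$. Let $\mathcal X_\Lambda$ be the set of nonnegative $\Lambda$-Lipschitz functions on $\R^2$ which vanish for $|x'|\ge1$. It is complete for the uniform distance. For $f\in\mathcal X_\Lambda$ let $\Omega_f=\Omega_0\cup\{-f(x')<x_3\le0\}$.

\begin{theorem}\label{generic}
Let $\Lambda\ge16$. For all $f$ in a dense $G_\delta$ subset of $\mathcal X_\Lambda$ and all integers $m\ge1$,
$$\liminf_{B\to+\infty}\frac{\lambda_1(2mB,\Omega_f)}{\lambda_1(B,\Omega_f)}\le\frac{400\,m}{\Lambda}.$$
\end{theorem}

To state the consequence for superconductivity, consider the Ginzburg--Landau functional
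$$\mathcal G_{\kappa,H}(\psi,\mathbf a)=\int_\Omega|(-i\nabla+\kappa H\A+\mathbf a)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\int_{\R^3}|\curl\mathbf a|^2,$$
where $\psi\in H^1(\Omega)$ and $\mathbf a\in\dot H^1(\R^3;\R^3)$ is divergence free. Let $\mathcal N(\kappa)$ be the set of $H>0$ for which there is a minimizer with $\psi\ne0$. The lower and upper third critical fields are $\inf\big((0,+\infty)\setminus\mathcal N(\kappa)\big)$ and $\sup\mathcal N(\kappa)$.

\begin{corollary}\label{GL}
For the domains of Corollary \ref{failure} and the polyhedron constructed for Theorem \ref{polyhedron}, there are arbitrarily large $\kappa$ for which $\mathcal N(\kappa)$ is not an interval. Moreover, given $\Gamma$, there is $c>0$ with the following property. If $\Omega$ has a sharp edge of small enough opening $\alpha$ along $\Gamma$, then $\mathcal N(\kappa)$ has at least $c/\alpha$ connected components for \emph{every} large $\kappa$.
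\end{corollary}

\begin{remark}
The singularities of the boundary are essential to our proofs. This paper does not decide the question of \cite{FP11} on general smooth domains of $\R^3$, nor that of \cite{LS26} on simply connected planar domains.
\end{remark}

\subsection{Strategy of the proof and organization of the paper}
The starting point is the analysis of sharp cones by Bonnaillie-No\"el and Raymond \cite{BR}. They average over the thin sections of the cone. This turns the magnetic potential into a weak harmonic potential and gives energies of order $\alpha B$. Lower bounds on slices then localize the eigenfunctions, and averaging replaces the missing rotational symmetry.

We use this idea with a closed edge in place of the vertex. The energy still grows with a slope of order $\alpha$, but the ground state now surrounds a flux $BS$ which does not depend on $\alpha$. The competition between a small slope and a large flux is the mechanism used in \cite{FS15} for variable fields. Sharp straight wedges were studied by Popoff \cite{Popoff}, and curved edges with localization at a point by Popoff and Raymond \cite{PR}. An effective operator of the same form as ours appears for planar magnetic steps in \cite{FHKR}.

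Section \ref{model} gives explicit estimates on the sector. Section \ref{quasi} proves the upper bound in Theorem \ref{main}, Section \ref{Agmon} the localization, and Section \ref{reduction} the lower bound. Theorems \ref{polyhedron} and \ref{generic} are proved in Sections \ref{poly} and \ref{Lip}. The appendices contain a sign property of $u_0$ and the proof of Corollary \ref{GL}.

Besides standard spectral and elliptic theory, we use the following known result (\cite{LuPan}; see also \cite[Chapters 3 and 9]{FHbook}). For every smooth bounded domain $\Omega'\subset\R^3$,
\begin{equation}\label{smooth}
\lim_{B\to+\infty}\lambda_1(B,\Omega')/B=\Theta_0>\tfrac12 .
\end{equation}

\section{Slices and averaging on the sector}\label{model}
We denote by $v_e$ and $v_o$ the even and odd parts of $v$ with respect to $x$.

\subsection{Estimates on the slices}
\begin{lemma}\label{slices}
Let $l>0$, $\tau\in\R$ and $\mathfrak e_\tau(v)=\int_{-l}^l|v'|^2+(\tau-x)^2|v|^2\dx x$ for $v\in H^1(-l,l)$.
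\begin{enumerate}
\item[(i)] If $v$ is odd, then $\mathfrak e_0(v)\ge2\|v\|^2$.
\item[(ii)] We have $\mathfrak e_\tau(v)\ge\min(\tau^2,\frac12)\|v\|^2$.
\item[(iii)] If $l\ge\sqrt3$, then $\mathfrak e_\tau(v)\ge\frac13\|v\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), combine $|v(x)|^2\le x\int_0^l|v'|^2$, valid for $x>0$, with $\int_0^{\sqrt2}(2-x^2)x\dx x=1$.

For (ii), we write
\begin{equation}\label{parity}
\mathfrak e_\tau(v)=\mathfrak e_0(v_e)+\mathfrak e_0(v_o)+\tau^2\|v\|^2-4\tau\Re\langle xv_e,v_o\rangle .
\end{equation}
The last term is at least $-\|xv_e\|^2-4\tau^2\|v_o\|^2$. By (i), this proves (ii) when $\tau^2\le\frac12$. Otherwise, after a translation and a reflection, we deal with the potential $x^2$ on an interval $(a,b)$ with $a+b>\sqrt2$. If $a\ge1/\sqrt2$, the bound holds pointwise. If not, we cut at $\sqrt2-a$. The first piece has midpoint $1/\sqrt2$, and $x^2\ge\frac12$ on the second.

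For (iii), we may assume $\tau^2<\frac13$. We cut at $x=\tau$. The midpoints of both pieces are at distance at least $1/\sqrt3$ from $\tau$, so (ii) applies to each piece.
\end{proof}

\begin{proposition}\label{ground}
The number $E$ is a simple isolated eigenvalue and $0<E\le2\eps/\sqrt3<0.31$. We have $\re^{\sigma y}u_0\in\mathcal B$ for some $\sigma>0$, and $\|xu_0\|^2=E/2$. The constants $\mu$ and $\gamma$ have the properties stated in Theorem \ref{main}.
\end{proposition}
\begin{proof}
The mean of $x^2$ on the slice at height $y$ is $\omega^2y^2$, with $\omega=\eps/\sqrt3$. On functions of $y$ alone, $\q_0$ is therefore the form of $-y^{-1}\partial_yy\partial_y+\omega^2y^2$. The function $\re^{-\omega y^2/2}$ gives
$$E\le2\omega\le2(2-\sqrt3)/\sqrt3<0.31 .$$
By Lemma \ref{slices}(iii), $\q_0\ge\frac13$ on functions supported in $y\ge\sqrt3/\eps$. The theorems of Persson and Agmon (see \cite{Agmon}) show that $E$ is an isolated eigenvalue with exponentially decaying eigenfunctions. It is simple, with a positive eigenfunction, by the Perron--Frobenius argument, and $E=\q_0(u_0)>0$. Stationarity under dilations gives $\|\nabla u_0\|^2=\|xu_0\|^2=E/2$.

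By Lemma \ref{slices}(i), $\|R\|\le(2-E)^{-1}$. Hence
$$1\ge\mu\ge1-\frac{2E}{2-E}>2E,$$
because $2-7E+2E^2>0$ for $E\le0.31$. The localization formula gives
$$\|x^3u_0\|^2\le\q_0(x^2u_0)=E\|x^2u_0\|^2+2E .$$
Since $2x^4\le x^2+x^6$, both $\|x^2u_0\|^2$ and $\|x^3u_0\|^2$ are $O(E)$. Thus $\|g_1\|^2+\|g_2\|^2=O(E)$ and $\gamma=O(\alpha)$.
\end{proof}

\begin{lemma}\label{fibre}
There is $c>0$ such that, for all $v\in\mathcal B$,
\begin{align*}
(\q_\tau-E)(v)&\ge\tfrac16\tau^2\|v\|^2+c\,\q_\tau(v-\langle v,u_0\rangle u_0)&&\text{if }\tau^2\le\tfrac13,\\
(\q_\tau-E)(v)&\ge c\,\q_\tau(v)&&\text{if }\tau^2\ge\tfrac13 .
\end{align*}
\end{lemma}
\begin{proof}
The second bound follows from Lemma \ref{slices}(ii) and $E<\frac13$. For the first, we integrate \eqref{parity} in $y$ and use
$$4|\tau|\,\|xv_e\|\|v_o\|\le\tfrac52\tau^2\q_0(v_e)+\tfrac85\|v_o\|^2 .$$
Since $\frac52\tau^2\le\frac56$ and $\frac52E\le\frac56$, we get
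$$(\q_\tau-E)(v)\ge\tfrac16(\q_0-E)(v_e)+\tfrac16\tau^2\|v\|^2+\q_0(v_o)-(\tfrac85+E)\|v_o\|^2 .$$
For $v_e$ we use the spectral gap of $\mathfrak h_0$. For $v_o$ we use Lemma \ref{slices}(i) and $\frac85+E<2$. Finally $\q_\tau\le C\q_0$ for these $\tau$.
\end{proof}

\subsection{Averaging over the section}
\begin{notation}\label{nota}
Let $\sP=h(D_s+\phi)$, with $h>0$ and $\phi\in\R$, act on periodic or quasi-periodic functions of $s$. Integrals in $s$ are taken over one period. For $u=u(s,x,y)$ with $(x,y)\in\Sigma$, we set
$$\Pi=\sP-x,\qquad V(u)=(u,\partial_xu,\partial_yu,\Pi u),\qquad V_0=(u_0,\partial_xu_0,\partial_yu_0,-xu_0),$$
$$T^0(u)=\|\nabla_{x,y}u\|^2+\|\Pi u\|^2-E\|u\|^2 .$$
Let $\mathbf 1_{\rm low}$ be the spectral projection on $\{\sP^2\le\frac13\}$. The \emph{average} of $u$ is the function of $s$ given by $\underline u=\mathbf 1_{\rm low}\langle u,u_0\rangle_{L^2(\Sigma)}$.
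\end{notation}

Lemma \ref{fibre}, applied to each Fourier mode, gives
\begin{equation}\label{coercive}
T^0(u)\ge\tfrac16\|\sP\underline u\|^2+c\,\|V(u-\underline u\,u_0)\|^2,
\end{equation}
where $c>0$ depends only on $\alpha$. For $f=f(s)$, the equation of $u_0$ and its parity give
\begin{equation}\label{K}
T^0(fu_0+w)=\K(\sP f,w),\qquad \K(G,w):=\|G\|^2+2\Re\langle Gu_0,(\Pi-x)w\rangle+T^0(w).
\end{equation}
Each Fourier mode contributes a nonnegative amount to $\K$, and
\begin{equation}\label{Klow}
\K(G,w)\ge\tfrac16\|\mathbf 1_{\rm low}G+\sP\underline w\|^2 .
\end{equation}
Indeed, on a mode where $\sP=\tau\neq0$, we take $f=G/\tau$ in \eqref{K} and use \eqref{coercive}. The case $\tau=0$ follows by continuity.

\section{Tubular coordinates and quasimodes}\label{quasi}
In Sections \ref{quasi}--\ref{reduction}, $\Omega$ is as in Theorem \ref{main} and $h=B^{-1/2}$.

\subsection{Expression of the form}
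Let $s$ be the arc length on $\Gamma$ and $t$ the signed distance to $\Gamma$, positive inside. For small $\delta>0$, the part of $\Omega$ next to the edge is $\Omega^\delta=\{|t|<\eps x_3,\ x_3<\delta\}$. The area element is $(1-tk)\dx s\dx t$. The $1$-form
$$\big(S/L-t+\tfrac12kt^2\big)\dx s$$
has the same exterior derivative as $\A$ and the same circulation along $\Gamma$. It is therefore gauge equivalent to $\A$ in $\Omega^\delta$.

Let $\phi_h\in[0,2\pi/L)$ be congruent to $BS/L$ modulo $2\pi/L$. We put $P_h=D_s+\phi_h$ on $\R/L\Z$ and use Notation \ref{nota} with $\sP=hP_h$. We rescale $t=hx$, $x_3=hy$ and set $a=1-hkx$. A function $\psi$ vanishing outside $\Omega^\delta$ then corresponds to a function $u$, vanishing for $y\ge\delta/h$, such that $\|\psi\|^2=\int a|u|^2$ and
$$h^2\QQ_B(\psi)=\int a|\nabla_{x,y}u|^2+a^{-1}\big|\Pi u+\tfrac12hkx^2u\big|^2 .$$
Writing $\Pi u+\frac12hkx^2u=a\Pi u+hkx(\Pi u+\frac12xu)$, we obtain the exact formula
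\begin{equation}\label{expansion}
\QQ_B(\psi)-EB\|\psi\|^2=\mathcal E_h(u):=h^{-2}T^0(u)+h^{-1}T^1(u)+T^2(u),
\end{equation}
where
\begin{align*}
T^1(u)&=\int k\Big(x\big(|\Pi u|^2-|\nabla_{x,y}u|^2+E|u|^2\big)+x^2\Re(\bar u\,\Pi u)\Big),\\
T^2(u)&=\int a^{-1}k^2\big|x\Pi u+\tfrac12x^2u\big|^2\ge0 .
\end{align*}
We have $T^1(u)=\langle k\mathsf MV(u),V(u)\rangle$ for a real symmetric matrix $\mathsf M$ which is polynomial in $x$. By parity, $\int_\Sigma\mathsf MV_0\cdot V_0=0$. Hence
\begin{equation}\label{T1}
V(u)=fV_0+hW\quad\Longrightarrow\quad h^{-1}T^1(u)=\Re\langle k\mathsf M(V(u)+fV_0),W\rangle .
\end{equation}

\subsection{The limiting form}
Since $\nu_n$ is continuous and periodic, it suffices to prove Theorem \ref{main} along sequences $h\to0$ for which $\phi_h$ has a limit $\phi$. We fix such a sequence and let $P=D_s+\phi$. For $f\in H^1(\R/L\Z)$ and $w\in L^2(\R/L\Z;\mathcal B)$, define
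\begin{align*}
\mathcal F_0(f,w)&=\|Pf\|^2-2\Re\langle(Pf)g_1,w\rangle+\int(\q_0-E)(w)\dx s,\\
\mathcal F_1(f,w)&=2\Re\langle kfg_2,w\rangle-\tfrac E2\Re\langle kf,Pf\rangle+\tfrac14\|x^2u_0\|^2\|kf\|^2 .
\end{align*}
Let $w_f=(Pf)Rg_1-kfRg_2$. Completing the square and using \eqref{constants}, we find
\begin{equation}\label{square}
(\mathcal F_0+\mathcal F_1)(f,w)=\mathcal Q(f)+\int(\q_0-E)(w-w_f)\dx s,\qquad \mathcal Q(f):=\mu\|(P+\beta k)f\|^2+\gamma\|kf\|^2 .
\end{equation}
By a change of gauge, the eigenvalues of $\mathcal Q$ are the numbers $\nu_n(\phi L+2\pi\beta)$.

\begin{lemma}\label{limit}
Let $u_h$ vanish for $y\ge\delta/h$ and satisfy $\|\re^{\sigma y}V(u_h)\|\le C$ for some $\sigma>0$. Assume that $V(u_h)=f_hV_0+hW_h$, where $f_h\to f$ in $L^2$ and
$$W_h\rightharpoonup W=(w,\partial_xw,\partial_yw,(Pf)u_0-xw)\quad\text{weakly in }L^2 .$$
Then $h^{-1}T^1(u_h)+T^2(u_h)\to\mathcal F_1(f,w)$.
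\end{lemma}
\begin{proof}
By the exponential bound, $V(u_h)\to fV_0$ in $L^2$ with any polynomial weight. Hence $T^2(u_h)\to\frac14\|x^2u_0\|^2\|kf\|^2$. By \eqref{T1}, $h^{-1}T^1(u_h)\to2\Re\langle kf\mathsf MV_0,W\rangle$. For fixed $s$,
$$\int_\Sigma\mathsf MV_0\cdot W=\int_\Sigma\big(Exu_0w-x\nabla u_0\cdot\nabla w\big)-\tfrac12\|xu_0\|^2Pf=\int_\Sigma g_2w-\tfrac E4Pf .$$
In the last step we have tested the equation of $u_0$ against $xw$.
\end{proof}

\begin{proposition}\label{upper}
We have $\limsup(\lambda_n(B)-EB)\le\nu_n(\phi L+2\pi\beta)$.
\end{proposition}
\begin{proof}
Let $f$ range over the span of the first $n$ eigenfunctions of $\mathcal Q$. Let $w_1,w_2\in\mathcal B$ have bounded supports and put $w=(Pf)w_1-kfw_2$. We take $u_h=\chi(hy)fu_0+hw$, where $\chi$ is smooth, equals $1$ on $[0,\delta/2]$ and vanishes on $[\delta,+\infty)$. The cut-off causes exponentially small errors. By \eqref{K} and Lemma \ref{limit},
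$$\mathcal E_h(u_h)\to(\mathcal F_0+\mathcal F_1)(f,w),\qquad\int a|u_h|^2\to\|f\|^2 .$$
These are quadratic forms on a space of dimension $n$, so the convergence is uniform on its unit sphere. We apply the min-max principle, let $w_j\to Rg_j$ in $\mathcal B$, and use \eqref{square}.
\end{proof}

\section{Agmon estimates}\label{Agmon}
Let $d=x_3$ on $\Omega^\delta$ and $d=\delta$ on the rest of $\Omega$.

\begin{lemma}\label{far}
If $\delta$ is small and $B$ is large, then $\QQ_B(\psi)\ge0.32\,B\|\psi\|^2$ for every $\psi$ vanishing on $\{d<2h/\eps\}$.
\end{lemma}
\begin{proof}
A partition of unity independent of $B$ costs $O(1)\|\psi\|^2$. It is thus enough to treat two cases, with a slightly better constant.

If $\psi$ vanishes on $\{d<\delta/2\}$, we round off the edge inside $\{d<\delta/4\}$ and apply \eqref{smooth}.

If $\psi$ vanishes outside $\Omega^\delta$, we use the variables $s$ and $(\tilde t,\tilde z)=(1-\frac12kt)(t,x_3)$. The domain remains $|\tilde t|<\eps\tilde z$, the metric is Euclidean up to a factor $1+O(\delta)$, and the potential is exactly $(S/L-\tilde t)\dx s$. On the support of $\psi$, the slices $\tilde z={\rm const}$ have half-width at least $\sqrt3\,h$. Fourier series in $s$ and Lemma \ref{slices}(iii) give $\QQ_B(\psi)\ge(1-C\delta)\frac B3\|\psi\|^2$.
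\end{proof}

\begin{proposition}\label{decay}
There exist $\sigma,C>0$ such that, for large $B$, every eigenpair $(\lambda,\psi)$ with $\lambda\le0.31B$ satisfies
$$\|\re^{\sigma d/h}\psi\|^2+h^2\QQ_B(\re^{\sigma d/h}\psi)\le C\|\psi\|^2 .$$
\end{proposition}
\begin{proof}
The function $\Psi=\re^{\sigma d/h}\psi$ satisfies $\QQ_B(\Psi)\le(\lambda+\sigma^2B)\|\Psi\|^2$. Let $K\ge2/\eps$. Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $d\le Kh$, $\chi_1=0$ for $d\ge2Kh$ and $|\nabla\chi_j|\le C/(Kh)$. The localization formula and Lemma \ref{far} give
$$0.32\|\chi_2\Psi\|^2\le(0.31+\sigma^2+CK^{-2})\|\Psi\|^2 .$$
For $\sigma$ small and $K$ large we get $\|\Psi\|\le C\|\chi_1\Psi\|\le C'\|\psi\|$, and the bound on $\QQ_B(\Psi)$ follows.
\end{proof}

\section{Reduction to an operator on the edge}\label{reduction}

\subsection{The lower bound}
\begin{proposition}\label{lower}
Let $u_h$ vanish for $y\ge\delta/h$, with $\|\re^{\sigma y}V(u_h)\|\le C$ and $\mathcal E_h(u_h)\le C$. Along a subsequence, $u_h\to fu_0$ in $L^2$ for some $f\in H^1$, and $\liminf\mathcal E_h(u_h)\ge\mathcal Q(f)$.
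\end{proposition}
\begin{proof}
Write $u_h=f_hu_0+hw_h$ with $f_h=\underline{u_h}$. Then $V(u_h)=f_hV_0+hW_h$, where
$$W_h=V(w_h)+(0,0,0,(P_hf_h)u_0).$$
Let $Z_h=\|P_hf_h\|+\|V(w_h)\|$. By \eqref{coercive}, \eqref{expansion} and \eqref{T1},
$$cZ_h^2\le h^{-2}T^0(u_h)\le C+h^{-1}|T^1(u_h)|\le C+CZ_h .$$
So $Z_h$ is bounded. After extraction, $f_h\to f$ weakly in $H^1$ and strongly in $L^2$, and $V(w_h)$ converges weakly in $L^2$. Since $hP_hw_h\to0$ in the sense of distributions, this limit is $(w,\partial_xw,\partial_yw,-xw)$ for some $w\in L^2(\R/L\Z;\mathcal B)$. Lemma \ref{limit} therefore applies.

It remains to treat $h^{-2}T^0(u_h)=\K(P_hf_h,w_h)$, which is a sum of nonnegative contributions of the Fourier modes. On a fixed mode, $hP_h$ is a number tending to $0$, and the coefficient of $w_h$ converges weakly in $\mathcal B$. The nonnegative form $\q_0-E$ is weakly lower semicontinuous on $\mathcal B$. Fatou's lemma gives
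$$\liminf h^{-2}T^0(u_h)\ge\mathcal F_0(f,w).$$
We conclude with \eqref{square}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take orthonormal eigenfunctions for $\lambda_1(B),\dots,\lambda_n(B)$. By Proposition \ref{upper}, they satisfy Proposition \ref{decay}. Multiplying them by $\chi(d)$ and rescaling, we obtain functions $u_h^1,\dots,u_h^n$. For $c\in\mathbb C^n$, the function $u_h=\sum c_ju_h^j$ satisfies
$$\int a|u_h|^2=(1+O(h^\infty))|c|^2,\qquad\mathcal E_h(u_h)\le\big(\lambda_n(B)-EB+O(h^\infty)\big)|c|^2 .$$
We pass to a subsequence realizing $\underline\lambda=\liminf(\lambda_n(B)-EB)$. By Proposition \ref{lower}, we may assume that $u_h^j\to f^ju_0$. The $f^j$ are orthonormal, and the same proposition gives $\mathcal Q(\sum c_jf^j)\le\underline\lambda|c|^2$. Hence $\nu_n(\phi L+2\pi\beta)\le\underline\lambda$. Together with Propositions \ref{upper} and \ref{ground}, this proves the theorem.

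\subsection{Proof of Corollary \ref{failure}}
For a circle of radius $\rho$, Theorem \ref{main} reads
$$\lambda_1(B)=EB+\rho^{-2}\Big(\gamma+\mu\dist\big(\tfrac12B\rho^2+\beta,\Z\big)^2\Big)+o(1).$$
Define $B_j$ by $\frac12B_j\rho^2+\beta=j+\frac12$. Let $B_j'=B_j+2\zeta/\rho^2$ with $\zeta=\frac12-E/\mu\in(0,\frac12)$. Then
$$\lambda_1(B_j')-\lambda_1(B_j)\to\rho^{-2}(2E\zeta-\mu\zeta+\mu\zeta^2)=-\rho^{-2}\mu\zeta^2<0 .$$

For a general curve, comparison with the case $\gamma=0$ gives
\begin{equation}\label{amplitude}
\Delta:=\nu_1(\pi)-\nu_1(0)=\pi^2/L^2+O(\alpha).
\end{equation}
Let $b_j=(j-2\beta)\pi/S$. Then $\lambda_1(b_{2j+2})-\lambda_1(b_{2j+1})\to\pi E/S-\Delta$, which is negative for small $\alpha$.

\section{A polyhedron with transparent vertices}\label{poly}
We replace $\Gamma$ by a regular polygon and adjust its vertices so that they carry a bounded solution at the energy $E$. The role of such threshold solutions is known from the theory of thin networks \cite{Grieser}. We construct them in weighted spaces, following Kondrat'ev \cite{Kondratev}.

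\subsection{Construction of the domain}
There is an absolute $c_0>0$ such that $\lambda_1(B,(-2,2)^2\times I)\ge c_0B$ for all $B\ge1$ and all bounded intervals $I$. To see this, cut $(-2,2)^2$ into equal squares with flux in $[1,4]$, and use the positivity and continuity of the ground energy of the unit square. We fix $\alpha$ so small that
$$E<\min\big(\tfrac1{200},\tfrac{c_0}4\big).$$
Let $N$ be a large integer and $\theta=2\pi/N$. The constants $C$ below do not depend on $\theta$ or $h$. The limit $h\to0$ is taken for fixed $\theta$.

Let $\Gamma$ be the regular $N$-gon of side $\theta$ centered at the origin. Its area $S$ is larger than $3$ for large $N$. We define a continuous, positively homogeneous map $F_\theta:\R^2\to\R^2$ as follows. On $\{\pm s\ge|t|\}$ it is the rotation of angle $\pm\theta/2$. On each of the four remaining sectors bounded by $s=0$ and $|s|=|t|$ it is linear, with
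$$F_\theta(0,\pm1)=\Big(0,\ \pm\big(\cos\tfrac\theta2\mp\sin\tfrac\theta2\big)^{-1}\Big).$$
Then $\det DF_\theta=1$, $DF_\theta=I+O(\theta)$, and $F_\theta$ commutes with $s\mapsto-s$.

Choose $\delta\in(0,1)$ small, with $8\eps\delta<\theta$. Rigid copies of $F_\theta$ placed at the vertices glue to a piecewise affine, area preserving homeomorphism $F$ from $(\R/2\pi\Z)\times[-2\eps\delta,2\eps\delta]$ onto a neighborhood of $\Gamma$. Define $b$ on $\R^2$ by
$$b(F(s,t))=\sum_{j\in\Z}\big(\min(|t|,2\eps\delta-|t|)-|s-j\theta|\big)_+$$
on this neighborhood, and by $0$ elsewhere. Consider the union of the crest and of the box
$$\{(F(s,t),z):|t|<\eps z,\ z\le\delta\}\ \cup\ \big((-2,2)^2\times(\delta,1)\big).$$
Let $\Omega$ be its image under the shear $(x',x_3)\mapsto(x',x_3+\eta b(x'))$, where $\eta=O(\theta)$ will be chosen in Proposition \ref{resonance}. The set $\Omega$ lies between two piecewise affine graphs over a square. It is thus a Lipschitz polyhedron homeomorphic to a ball.

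The shear preserves the volume and the $1$-form $\A$. In the coordinates $(s,t,z)$ of the crest, the measure is therefore Lebesgue measure, and $\A$ is gauge equivalent to $(S/2\pi-t)\dx s$. Near a vertex, the change of variables is, up to a rigid motion,
$$\Psi(s,t,z)=\big(F_\theta(s,t),\ z+\eta(|t|-|s|)_+\big).$$
The matrix $\mathsf m=(D\Psi^{\sf T}D\Psi)^{-1}-I$ is homogeneous of degree $0$ and vanishes for $|s|>|t|$. It is smooth in $(\theta,\eta)$ and is $O(|\theta|+|\eta|)$.

We now rescale all three variables by $h=B^{-1/2}$ and call them $(s,x,y)$. Thus $\sP=D_s$ and $\Pi=D_s-x$. Each vertex adds to $T^0$ the form
$$M(u)=\int_{|s|<|x|}\mathsf m\,\mathbf Du\cdot\overline{\mathbf Du},\qquad \mathbf D=(\Pi,D_x,D_y).$$

\subsection{A bounded solution at the threshold}
On $\R\times\Sigma$, let $\mathcal H=\{u:V(u)\in L^2\}$, with antidual $\mathcal H'$. Let $\mathcal L$ and $\mathcal M$ be the operators defined in the weak sense by $T^0$ and $M$. We set $\mathcal H_\sigma=\{u:\re^{\pm\sigma s}u\in\mathcal H\}$ and define $\mathcal H_\sigma'$ likewise. The functions
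$$U_0=u_0,\qquad U_1=isu_0+Rg_1$$
solve $\mathcal LU=0$.

\begin{lemma}\label{Fredholm}
For small $\sigma>0$, $\mathcal L$ is an isomorphism from $\mathcal H_\sigma$ onto the space of all $\Xi\in\mathcal H'_\sigma$ such that $\langle\Xi,U_0\rangle=\langle\Xi,U_1\rangle=0$.
\end{lemma}
\begin{proof}
The Fourier transform in $s$ turns $\mathcal L$ into $\mathfrak h_\tau-E:\mathcal B\to\mathcal B'$. By Lemma \ref{fibre}, this operator is injective for real $\tau\ne0$. So $\mathcal L$ is injective. Its range annihilates $U_0$ and $U_1$.

For complex $\tau$ near $0$, analytic perturbation theory gives a simple eigenvalue $E(\tau)=E+\mu\tau^2+O(\tau^3)$ of $\mathfrak h_\tau$, with eigenfunction $u_\tau=u_0+\tau Rg_1+O(\tau^2)$. In a disk $|\tau|<\tau_0$,
$$(\mathfrak h_\tau-E)^{-1}=\frac{\langle\,\cdot\,,u_{\bar\tau}\rangle u_\tau}{E(\tau)-E}+\text{a holomorphic term}.$$
If $|\Re\tau|\ge\tau_0/2$ and $|\Im\tau|\le\sigma$ with $\sigma$ small, Lemma \ref{fibre} gives
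$$\Re\q_\tau-E=\q_{\Re\tau}-E-(\Im\tau)^2\ge c\,\q_{\Re\tau}.$$
In that region the inverse is thus holomorphic, and uniformly bounded for the norm $\q_{\Re\tau}^{1/2}$ and its dual norm.

The two conditions on $\Xi$ say that $\langle\hat\Xi(\tau),u_{\bar\tau}\rangle=\langle\Xi,\re^{i\bar\tau s}u_{\bar\tau}\rangle$ vanishes to second order at $0$. Hence $(\mathfrak h_\tau-E)^{-1}\hat\Xi(\tau)$ is holomorphic in the strip $|\Im\tau|<\sigma$. By the Paley--Wiener theorem, it is the Fourier transform of an element of $\mathcal H_\sigma$.
\end{proof}

Fix a smooth odd real function $p$ with $p(s)=\frac12$ for $s\ge1$.

\begin{proposition}\label{resonance}
For small $\theta$, there exist $\eta,\vartheta\in\R$ and $w\in\mathcal H_\sigma$, all of size $O(\theta)$, such that $U=\re^{i\vartheta p(s)}u_0+w$ solves $(\mathcal L+\mathcal M)U=0$.
\end{proposition}
\begin{proof}
The antilinear involution $\mathcal Ju(s,x,y)=\overline{u(-s,x,y)}$ commutes with $\mathcal L$ and $\mathcal M$. It fixes $U_0$, $U_1$ and $\re^{i\vartheta p}u_0$. We work in the real subspaces of $\mathcal J$-invariant elements, on which the pairings with $U_0$ and $U_1$ are real.

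On the support of $\mathsf m$ we have $|s|\le|x|\le y$, and $u_0$ decays exponentially in $y$. For small $\sigma$, the map $(\theta,\vartheta,\eta,w)\mapsto(\mathcal L+\mathcal M)U$ is therefore smooth with values in $\mathcal H_\sigma'$. It vanishes at the origin, where its differential in $(\vartheta,\eta,w)$ is
$$(\dot\vartheta,\dot\eta,\dot w)\mapsto\dot\vartheta\,\Xi_1+\dot\eta\,\Xi_2+\mathcal L\dot w,\qquad
\Xi_1=-ip''u_0-p'g_1,\quad\Xi_2=(\partial_\eta\mathcal M)u_0 .$$
Since $\int p'=1$, $\int p''=0$ and $\int sp''=-1$, we have
$$\langle\Xi_1,U_0\rangle=0,\qquad\langle\Xi_1,U_1\rangle=1-\langle g_1,Rg_1\rangle=\mu\ne0 .$$
At the origin, $\partial_\eta\mathsf m=-(e_3\otimes\nabla b_0+\nabla b_0\otimes e_3)$ with $b_0=(|x|-|s|)_+$. The function $u_0$ is real and $\int\partial_xb_0\dx s=2x$, so
$$\langle\Xi_2,U_0\rangle=-4\int_\Sigma x\,\partial_xu_0\,\partial_yu_0\dx x\dx y .$$
This is not zero, by Lemma \ref{sign}. By Lemma \ref{Fredholm} the differential is an isomorphism, and the implicit function theorem applies.
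\end{proof}

From now on, $\eta$ has this value.

\subsection{The periodic model}
Let $\ell=\theta/h$. Let $M_j$ be the translate of $M$ by $j\ell$, with the integral restricted to $|s-j\ell|<\ell/4$. We consider
$$T(u)=T^0(u)+\sum_{j=1}^NM_j(u),\qquad u(s+N\ell)=\re^{iBS}u(s),$$
and we set $e(h)=\inf T(u)/\|u\|^2$. For functions vanishing for $y\ge\delta/h$, the quotient $T(u)/\|u\|^2$ is exactly $h^2\QQ_B(\psi)/\|\psi\|^2-E$.

\begin{lemma}\label{link}
We have $\lambda_1(B)=EB+h^{-2}e(h)+o(1)$.
\end{lemma}
\begin{proof}
A test function $\re^{i\phi s}u_0$ with $|\phi|\le h$, cut off in $y$, gives $e(h)=O(h)$ from above and $\lambda_1(B)\le(E+o(1))B$.

On functions vanishing on $\{y<2/\eps\}$, both $T+E$ and $h^2\QQ_B$ are at least $2E$. Indeed, the metric is Euclidean up to a factor $1+O(\theta)$, and we may apply Lemma \ref{slices}(iii) in the crest and, separately, the bound $c_0>4E$ in the box.

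By Persson's theorem, $T$ has a ground state. The proof of Proposition \ref{decay} applies to both forms, with $\frac32E$ and $2E$ in place of $0.31$ and $0.32$, and with weight $\re^{\sigma\min(y,\delta/h)}$, extended by a constant to the box. After a cut-off, each ground state is thus a test function for the other problem, with error $O(h^\infty)$.
\end{proof}

Let $\chi_0$ be smooth, supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. For $|s|\le\ell/2$ and $j\in\Z$, set
$$\U(s+j\ell)=\re^{ij\vartheta}\big(\re^{i\vartheta p(s)}u_0+\chi_0(s/\ell)w\big).$$
On the middle half of $[j\ell,(j+1)\ell]$ we have $\U=\re^{i(j+1/2)\vartheta}u_0$. Also $\U(s+N\ell)=\re^{iN\vartheta}\U(s)$. The truncations of $w$ and $M$ cause exponentially small errors. Hence, for every $v$ with the same quasi-periodicity as $\U$,
\begin{equation}\label{almost}
T(\U,v)=O(h^\infty)\|V(v)\| .
\end{equation}

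\begin{proposition}\label{twofluxes}
Let $N$ be large and then $h$ small.
\begin{enumerate}
\item[(i)] If $BS\equiv N\vartheta\pmod{2\pi}$, then $e(h)\le O(h^\infty)$.
\item[(ii)] If $BS\equiv N\vartheta+\pi\pmod{2\pi}$, then $e(h)\ge h^2/100$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), take $v=\U$ in \eqref{almost}. We prove (ii) in four steps.

\paragraph{Decomposition.} Let $I_j(u)=\int_{|s-j\ell|<1/2}\langle u,u_0\rangle\dx s$. We have $|I_j(\U)|=1+O(\theta)$. Given $u$, put $c_j=I_j(u)/I_j(\U)$, so that $c_{j+N}=-c_j$. Fix a smooth real function $\xi$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$, with $\int_0^1\xi'^2\le3$. On $[j\ell,(j+1)\ell]$ set
$$g=c_j+(c_{j+1}-c_j)\,\xi(s/\ell-j),\qquad G=\re^{i(j+1/2)\vartheta}D_sg .$$
Then $u=g\U+v$, with $I_j(v)=0$ for all $j$. Writing $X=\ell^{-1}\sum_{j=1}^N|c_{j+1}-c_j|^2$, we have
$$\|G\|^2\le3X,\qquad\|G'\|^2\le CX/\ell^2 .$$

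The function $g$ is constant on the support of each $M_j$. On the support of $g'$ we have $(D_sg)\U=Gu_0$ and $\Pi\U=-x\U$. Commuting $g$ with $\Pi$ gives, for $\tilde v$ with the same quasi-periodicity as $u$,
$$T(g\U,\tilde v)=T(\U,\bar g\tilde v)+\langle Gu_0,(\Pi-x)\tilde v\rangle .$$
We apply this to $\tilde v=g\U$ and to $\tilde v=v$, and use \eqref{almost}. With $\K=\K(G,v)$, we get
\begin{equation}\label{Tu}
T(u)=\K+\sum_jM_j(v)+O(h^\infty)\big(\|g\|^2+\|V(v)\|^2\big).
\end{equation}

\paragraph{Estimates of $v$.} Write $v=fu_0+r$ with $f=\underline v$. By \eqref{coercive}, $\|f'\|^2+\|V(r)\|^2\le CT^0(v)$. The condition $I_j(v)=0$ bounds $|f(j\ell)|$ by the sum of the $L^2$ norms of $f'$ and $r$ on $|s-j\ell|<\frac12$. Hence
\begin{equation}\label{values}
\sum_j|f(j\ell)|^2\le CT^0(v).
\end{equation}
For $|s-j\ell|\le\ell/2$,
$$|f(s)|^2\le2|f(j\ell)|^2+2|s-j\ell|\int_{|s'-j\ell|<\ell/2}|f'|^2 .$$
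We integrate this against $|V_0|^2$ on $|s-j\ell|<\min(|x|,\ell/4)$, and also over $|s-j\ell|<\ell/2$. Since $V_0$ decays exponentially, we obtain
\begin{equation}\label{vbounds}
\sum_j|M_j(v)|\le C\theta\,T^0(v),\qquad\|V(v)\|^2\le C\ell^2\,T^0(v).
\end{equation}

\paragraph{Lower bound for $\K$.} The integral of $i(G+D_sf)$ over $[j\ell,(j+1)\ell]$ is
$$\re^{i(j+1/2)\vartheta}(c_{j+1}-c_j)+f((j+1)\ell)-f(j\ell).$$
Moreover $\|G-\mathbf 1_{\rm low}G\|\le\sqrt3\|G'\|$. By \eqref{Klow}, the Cauchy--Schwarz inequality and \eqref{values},
$$\sqrt{6\K}\ge(1-C\ell^{-1})\sqrt X-C\ell^{-1/2}\sqrt{T^0(v)} .$$
The triangle inequality for the nonnegative form $\K(\cdot,\cdot)$ gives $\sqrt{T^0(v)}\le\sqrt\K+\sqrt{3X}$. For large $\ell$ it follows that
\begin{equation}\label{XK}
X\le7\K,\qquad T^0(v)\le32\K .
\end{equation}

\paragraph{Conclusion.} The function $g$ is antiperiodic over the length $N\ell=2\pi/h$. Therefore
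$$\|g\|^2\le4h^{-2}\|G\|^2\le84\,h^{-2}\K .$$
Since $\|g\|^2\ge\frac\ell2\sum|c_j|^2$, we have $\|g\U\|\le(1+C\ell^{-1/2})\|g\|$. Now \eqref{Tu}, \eqref{vbounds} and \eqref{XK} give
$$h\|u\|\le\big(\sqrt{84}+C\theta+o(1)\big)\sqrt\K,\qquad T(u)\ge\big(1-C\theta-o(1)\big)\K .$$
This proves (ii) if $\theta$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{polyhedron}}
Fix $N$ as in Proposition \ref{twofluxes}. Let $B_j=(N\vartheta+(2j+1)\pi)/S$ and $B_j'=B_j+\pi/S$. By Lemma \ref{link},
$$\liminf_{j\to\infty}\big(\lambda_1(B_j)-\lambda_1(B_j')\big)\ge\frac1{100}-\frac{\pi E}S\ge\frac1{100}-\frac\pi{600}>0 .$$

\section{Generic Lipschitz graphs}\label{Lip}
This section proves Theorem \ref{generic}. By Baire's theorem, it suffices to show that the sets
$$\mathcal O_{m,j}=\big\{f\in\mathcal X_\Lambda:\ \lambda_1(2mB,\Omega_f)<400\,m\Lambda^{-1}\lambda_1(B,\Omega_f)\text{ for some }B>j\big\}$$
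are open and dense.

\paragraph{Openness.} We check that $f\mapsto\lambda_1(B,\Omega_f)$ is continuous. Upper semicontinuity follows by using restrictions of smooth functions on $\R^3$ as test functions. If $f_i\to f$, reflection across the graphs gives uniformly bounded extension operators from $H^1(\Omega_{f_i})$ to $H^1(\R^3)$. Along a subsequence, the extended normalized ground states converge weakly in $H^1$ and strongly in $L^2_{\rm loc}$. The limit is normalized in $L^2(\Omega_f)$. Weak lower semicontinuity of the form on compact subsets of $\Omega_f$ then gives lower semicontinuity of $\lambda_1$.

\paragraph{Density.} Mollifying $(f-c)_+$ for small $c>0$, we see that smooth functions with compact support in the open unit disk are dense in $\mathcal X_\Lambda$. Let $f$ be such a function. Choose $x_0'$ in the open unit disk, outside the support of $f$. For small $\rho>0$, the function
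$$f_\rho=f+\Lambda\big(\tfrac\rho4-\big||x'-x_0'|-\rho\big|\big)_+$$
belongs to $\mathcal X_\Lambda$, and $f_\rho\to f$ as $\rho\to0$. The domain $\Omega_{f_\rho}$ is $\Omega_f$ with a circular crest attached. We take $B=\rho^{-2}$.

After a translation and a dilation by $1/\rho$, the crest is $\{|r-1|<y/\Lambda,\ y<\Lambda/4\}$ in cylindrical coordinates $(r,\varphi,y)$, and the field $B$ becomes $1$. On the Fourier mode $\re^{in\varphi}$, the potential satisfies
$$r^{-2}\big(n+\tfrac12r^2\big)^2\ge\big(\tfrac45\cdot\tfrac7{32}\big)^2>\tfrac1{33},\qquad\tfrac34\le r\le\tfrac54 .$$
We use this bound in the crest and \eqref{smooth} in $\Omega_f$. For small $\rho$ we get $\lambda_1(B,\Omega_{f_\rho})\ge B/33$.

For the field $2mB$ we use the test function $\re^{-im\varphi}(1-y/Y)_+$ on the crest, with $Y=\sqrt{\Lambda/m}\le\Lambda/4$. The potential is $m^2(r-1/r)^2\le6m^2Y^2/\Lambda^2$ on its support. The area of the slice at height $y$ is proportional to $y$, so the $y$-derivative contributes $6/Y^2$ to the Rayleigh quotient. Thus $\lambda_1(2mB,\Omega_{f_\rho})\le12mB/\Lambda$. Since $12\cdot33<400$, we have $f_\rho\in\mathcal O_{m,j}$ for small $\rho$.

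\appendix
\section{A sign property of the model ground state}
The argument below, a variational principle for the gradient, is modeled on Rohleder's approach to Neumann eigenfunctions \cite{Rohleder}.

\begin{lemma}\label{sign}
We have $\int_\Sigma x\,\partial_xu_0\,\partial_yu_0\dx x\dx y>0$.
\end{lemma}
\begin{proof}
We work on the convex half-sector $\Sigma_+=\{0<x<\eps y\}$, where $u_0$ is the Neumann ground state. By convexity, $u_0\in H^2(\Sigma_+)$ (see \cite[Chapter 3]{Grisvard}). The field $X=\nabla u_0$ is tangent to the boundary: $X_1=0$ on one side and $X_1=\eps X_2$ on the other. The field $Y=((X_1)_+,(X_2)_+)$ satisfies the same conditions.

The sides are straight and the vertex has zero capacity. So tangent $H^1$ fields satisfy
$$\int\nabla X:\nabla Y=\int\Div X\Div Y+\curl X\curl Y .$$
Here $\curl X=0$ and $\Div X=(x^2-E)u_0$. Integrating by parts, we find
$$(\q_0-E)(Y_1)+(\q_0-E)(Y_2)=-2\int xu_0Y_1\le0,$$
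where the forms are taken on $\Sigma_+$. Both terms on the left are nonnegative. Hence $Y_1=0$ and $Y_2$ is a multiple of $u_0$. On the oblique side $Y_2=Y_1/\eps=0$, whereas $u_0>0$ by Hopf's lemma. So $Y_2=0$.

Thus $\partial_xu_0\le0$ and $\partial_yu_0\le0$ in $\Sigma_+$. Both functions are real analytic. The first is not identically zero because the potential depends on $x$, and the second because $u_0\in L^2$. Their product is therefore positive almost everywhere. We conclude by parity.
\end{proof}

\section{The critical fields}
The next proposition adapts to our domains an argument of Fournais and Helffer \cite{FH09} (see also \cite{BF07}). We write $\|\cdot\|_q$ for the $L^q$ norm.

\begin{proposition}\label{locglob}
Let $\Omega$ be a bounded Lipschitz domain with $\limsup_{B\to+\infty}\lambda_1(B)/B<\frac12$. For large $\kappa$,
$$\mathcal N(\kappa)=\{H>0:\lambda_1(\kappa H)<\kappa^2\}.$$
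\end{proposition}
\begin{proof}
Let $B=\kappa H$. If $\lambda_1(B)<\kappa^2$, a small multiple of the ground state has negative energy, so $H\in\mathcal N(\kappa)$.

Assume now that $\lambda_1(B)\ge\kappa^2$ and that $(\psi,\mathbf a)$ is a minimizer with $\psi\ne0$. For large $\kappa$, the hypothesis gives $B\ge2\kappa^2$. By truncation, $|\psi|\le1$. Let $\mathbf p=-i\nabla+B\A+\mathbf a$. Stationarity under multiplication of $\psi$ and of $\mathbf a$ by constants gives
$$\|\mathbf p\psi\|_2^2=\kappa^2\|\psi\|_2^2-\kappa^2\|\psi\|_4^4,\qquad\|\curl\mathbf a\|_2^2=-\Re\langle\mathbf p\psi,\mathbf a\psi\rangle .$$
The Sobolev and H\"older inequalities then give $\|\mathbf a\|_6+\|\curl\mathbf a\|_2\le C\kappa\|\psi\|_2\|\psi\|_3$. Moreover
$$\kappa^2\|\psi\|_2^2\le\QQ_B(\psi)=\|\mathbf p\psi\|_2^2+2\|\curl\mathbf a\|_2^2+\|\mathbf a\psi\|_2^2 .$$
It follows that $\|\psi\|_4^4\le C\|\psi\|_2^2\|\psi\|_3^2$. Hence $\|\psi\|_4\le C_\Omega\|\psi\|_2$, where $C_\Omega$ depends only on $\Omega$.

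Fix $\chi\in C_c^\infty(\Omega;[0,1])$ such that $C_\Omega^2\,|\Omega\cap\{\chi\ne1\}|^{1/2}<\frac13$. The commutator of the first two components of $\mathbf p$ gives
$$B\|\chi\psi\|_2^2\le\|\mathbf p(\chi\psi)\|_2^2+\|\curl\mathbf a\|_2\|\psi\|_4^2\le(\kappa^2+C\kappa)\|\psi\|_2^2 .$$
So $\|\chi\psi\|_2^2\le\frac23\|\psi\|_2^2$ for large $\kappa$. On the other hand, H\"older's inequality and the choice of $\chi$ give $\int(1-\chi^2)|\psi|^2<\frac13\|\psi\|_2^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GL}]
Our domains satisfy $\limsup\lambda_1(B)/B\le E<\frac12$, so Proposition \ref{locglob} applies. With the notation of \eqref{drop}, take $\kappa^2=\lambda_1(B_j)$, which tends to infinity. Then $\mathcal N(\kappa)$ contains all small $H$ and also $B_j'/\kappa$, but not $B_j/\kappa$.

For the second assertion, we use \eqref{amplitude} and $\lambda_1(b_j)=Eb_j+\nu_1(j\pi)+o(1)$. At least $\Delta S/(2\pi E)-1$ consecutive integers $j$ satisfy
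$$\kappa^2-\nu_1(\pi)+\tfrac14\Delta<Eb_j<\kappa^2-\nu_1(0)-\tfrac14\Delta .$$
For large $\kappa$ and such $j$, the field $b_j/\kappa$ belongs to $\mathcal N(\kappa)$ exactly when $j$ is even. Since $E=O(\alpha)$ and $\Delta\to\pi^2/L^2$ as $\alpha\to0$, the result follows.
\end{proof}

\end{document}
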